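\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\Srt}{\mathcal S}
\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\mathrm{id}}

\title{Time-Optimal Ranking Functions for Size-Change Termination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A size-change termination proof can always be turned into a ranking function. The known general constructions rank states by tuples, and do not determine how long the program runs.

We construct, for every size-change instance, and more generally for every monotonicity constraint system over the integers, an explicit numerical ranking function that is \emph{within a constant factor of the worst-case remaining running time at every state}. A version of singly exponential size has this property at all states whose distinct values are not too close together, and its range is asymptotically optimal.

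The construction also gives a formula for the exponent of the running time: it is the largest fractional transversal number of a chain of idempotent size-change graphs. Determining the exponent is PSPACE-complete, for monotonicity constraints too. Finally, we show that the bound obtained by counting lexicographic tuples of affine forms can exceed the running time by an arbitrarily large power.
\end{abstract}

\section{Introduction}

In the Size-Change Termination (SCT) method of Lee, Jones and Ben-Amram~\cite{LJB}, each transition of a program is abstracted to inequalities $x>y'$ or $x\ge y'$ between old and new values. Lee~\cite{Lee} showed that every terminating instance has an explicit global ranking function. Ben-Amram and Lee~\cite{BL} gave singly exponential constructions for fan-in free and fan-out free graphs. Ben-Amram~\cite{BA10,BA11} then did so for all instances, and for \emph{monotonicity constraint systems}, which allow arbitrary order relations among the old and new values.

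One of the motivations given in~\cite{BL} is that a ranking function measures progress, and so ought to bound execution time. The obstacle noted there is that the ranks are lexicographically ordered tuples rather than numbers. If the data lie in $[0,N]$ one can count the tuples, but the count may be far above the true running time. This paper asks whether there is always an explicit ranking function that gives the true running time, and answers yes.

Much has been learned about the running time itself. Zuleger et al.~\cite{ZGSV} used the abstraction for practical bound analysis. Ben-Amram and Vainer~\cite{BV} proved that the existence of a time bound for an integer monotonicity constraint system is PSPACE-complete, and left precise bounds as a challenge. Colcombet, Daviaud and Zuleger~\cite{CDZ} proved, using max-plus automata, that a terminating SCT instance runs in time $\Theta(N^\alpha)$ for a computable rational $\alpha$, which need not be an integer. Their method does not supply a ranking function. For \emph{fan-out free} instances, Zuleger~\cite{Zul} showed that $\alpha$ is an integer, determined it in polynomial space, and constructed asymptotically precise ranking functions. To our knowledge, neither precise ranking functions nor a polynomial-space algorithm have been known for general instances.

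The following example shows what the general case requires. All variables start at $N$.
\begin{verbatim}
    while (x,y,z,l > 0) do either
       A:  (x,z,l)     := (x-1, z-1, min(l,x-1))
       B:  (x,y,z)     := (u, y-1, z-1)
       C:  (x,u,l,y,z) := (l-1, l-1, l-1, y-1, N)
\end{verbatim}
The sequence $((A^kB)^kC)^k$ can be executed when $k(k+1)<N$, so the running time is $\Omega(N^{3/2})$. The program maintains $l\le x\le u$. Put $w=u-l+1$ and
\[
 \rho=\sqrt N\,\Bigl(2(u+l+y)+\frac{wz}{N}+\frac{x-l}{w}\Bigr).
\]
A step $A$ with $x>l$ decreases the bracket by $w/N+1/w\ge 2/\sqrt N$. Any other step decreases the first term by at least $2$ and increases the rest by at most $1$. Hence $\rho$ drops by at least $1$ in every step, and $\rho=O(N^{3/2})$. The ranks behave like numerals whose radices depend on the state. We shall see that functions of this sort always suffice.

\paragraph{Contributions of this work.}
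Let $H(s)$ be the length of the longest run from state $s$, in a system with $m$ flow-points and $n$ variables.
\begin{itemize}
\item For every integer monotonicity constraint system we construct a closed-form ranking function that lies between $H$ and a constant multiple of $H$ at every state (Theorem~\ref{thm:all}). In particular, it is a tight multivariate time bound.
\item An expression of size $m\cdot2^{O(n\log n)}$ per flow-point achieves this at all states whose distinct values are a fixed distance apart, and has optimal range (Theorems~\ref{thm:rho}, \ref{thm:spread} and~\ref{thm:alpha}).
\item We give a formula for the exponent $\alpha$ (Theorem~\ref{thm:formula}). The test of~\cite{LJB} asks that every idempotent graph have a variable that descends in place. The formula says that the sets of these variables, taken along chains of idempotents, determine the running time. The exponent can be computed in polynomial space (Theorem~\ref{thm:pspace}).
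\item For every $k$ and $\varepsilon>0$ there is an SCT instance that runs in time $O(N^{1+\varepsilon})$ but needs $k$ non-constant components in any lexicographic ranking function of the kind used in~\cite{Lee,BL,BA10} (Corollary~\ref{cor:gap}).
\end{itemize}

\paragraph{Structure of this paper.}
Sections~2 and~3 contain definitions and the earlier results that we use. Section~4 reduces the problem to systems with a simple cycle structure, and Section~5 constructs the ranking function. Section~6 proves optimality, Section~7 treats the exponent, and Section~8 gives the lower bound for tuples. Section~9 concludes.

\section{Definitions}

\subsection{Program representation}

\begin{defi}
A \emph{monotonicity constraint system} (MCS) $\A$ is a finite directed multigraph with $m$ nodes, called \emph{flow-points}, together with $n\ge2$ variables. A non-empty set of flow-points is \emph{initial}. Each arc $G:f\to g$ carries a conjunction of constraints $y>z$ or $y\ge z$, where $y$ and $z$ are variables or primed variables.

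A \emph{state} is a pair $s=(f,\sigma)$, where $\sigma$ assigns integers to the variables. There is a \emph{transition} $(f,\sigma)\xrightarrow{G}(g,\sigma')$ if $G$ holds when unprimed variables are read in $\sigma$ and primed ones in $\sigma'$. A \emph{run} is a sequence of states linked by transitions. Its \emph{length} is its number of states.
\end{defi}

The \emph{multipath} of a path $G_1\cdots G_k$ is a directed graph with $k+1$ layers, each a copy of the variables. Each constraint $y>z$ or $y\ge z$ of $G_i$ gives a \emph{strict} or \emph{non-strict} arc from $y$ to $z$, with unprimed variables in layer $i-1$ and primed ones in layer $i$.

An \emph{SCT instance} $\G$ has only constraints $x>y'$ and $x\ge y'$. Its arc labels are called \emph{size-change graphs}, and the paths in its multipaths are called \emph{threads}. The \emph{composition} $G_1;\cdots;G_k$ has an arc from $x$ to $y$ if a thread leads from $x$ in the first layer to $y$ in the last. This arc is strict if some such thread contains a strict arc. The set of compositions along non-empty paths is denoted $\G^+$. For $E:f\to f$ in $\G^+$, let $D(E)$ be the set of variables $x$ such that $E$ has a strict arc from $x$ to $x$.

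\subsection{Running time and ranking functions}

The \emph{height} $H(s)\in\{1,2,\dots,\infty\}$ is the supremum of the lengths of runs from $s$. The \emph{running time} $T(N)$ of an MCS is the largest height of a state with an initial flow-point and values in $[0,N]$. Later values in the run are unrestricted.

For an SCT instance we follow~\cite{CDZ} and let $T(N)$ be the supremum of the lengths of runs that stay in $[0,N]$. This is a special case of the previous definition: make all flow-points initial, add variables $\bot$ and $\top$, and add to every arc the constraints $\bot'=\bot$, $\top'=\top$ and $\bot\le x,x'\le\top$ for all $x$. We call the result the \emph{encoding} of the instance. Our ranking functions for SCT are those of the encoding, evaluated at $\bot=0$ and $\top=N$.

\begin{defi}
A \emph{ranking function} is a map $\rho$ from states to $[1,\infty]$ such that $\rho(s)\ge\rho(s')+1$ for every transition from $s$ to $s'$. A \emph{ranking expression} specifies such a function, at each flow-point, by a term built from variables, rational constants and $\infty$ using the four arithmetic operations, powers with constant rational exponents, $\min$, $\max$, and case distinctions on comparisons.
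\end{defi}

Every ranking function satisfies $\rho\ge H$. If integer ranks are wanted, $\lfloor\rho\rfloor$ is a ranking function as well. The minimum of finitely many ranking functions is again one.

\subsection{Chains and transversals}

\begin{defi}
Elements $e_1,\dots,e_h$ of a semigroup form a \emph{chain} if $e_ie_j=e_{\max(i,j)}$ for all $i,j$. In particular, they are idempotent. We refer to the indices as \emph{levels}.
\end{defi}

Let $\D=(D_1,\dots,D_h)$ be a list of sets of variables. A \emph{transversal} is a set that meets every $D_j$, and $\tau(\D)$ is the least size of one. A \emph{fractional transversal} is a vector $\mu\ge0$ with $\sum_{x\in D_j}\mu_x\ge1$ for all $j$. The least value of $\sum_x\mu_x$ is $\tau^*(\D)$; it is $\infty$ if some $D_j$ is empty. By linear programming duality, $\tau^*(\D)$ is also the supremum of $\sum_j\lambda_j$ over \emph{packings}: vectors $\lambda\ge0$ with $\sum_{j:x\in D_j}\lambda_j\le1$ for all $x$.

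Let $\Ver(\D)$ be the set of vertices of the polyhedron of fractional transversals. It has at most $2^{n+h}$ elements. Their coordinates are at most $1$, and by Cramer's rule the non-zero ones are at least $1/n!$. Given numbers $N_x\in[1,\infty]$, define
\begin{equation}\label{eq:V}
 V\bigl(\D,(N_x)_x\bigr)=\min_{\mu\in\Ver(\D)}\prod_xN_x^{\mu_x}
 =\sup\Bigl\{\prod_jk_j\;:\;k_j\in[1,\infty),\ \prod_{j:x\in D_j}k_j\le N_x\text{ for all }x\Bigr\}.
\end{equation}
Here $\infty^0=1$ and $\min\emptyset=\infty$, and $V=1$ when $h=0$. The second equality is duality again, after taking logarithms. The same quantity governs the size of database joins~\cite{AGM}.

\section{Some Previous Results}

\begin{thm}[\cite{LJB}]\label{thm:ljb}
An SCT instance $\G$ terminates over all well-ordered domains if and only if $D(E)\ne\emptyset$ for every idempotent $E\in\G^+$. Deciding this is PSPACE-complete.
\end{thm}

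We also use the standard criterion for systems of difference constraints (see~\cite{CLRS}).

\begin{lem}\label{lem:diff}
An integer assignment $\sigma$ to the first layer of a multipath extends to a run if no cycle contains a strict arc, and every path from $y$ to $z$, both in the first layer, has at most $\sigma(y)-\sigma(z)$ strict arcs.
\end{lem}

Finally, we use a form of Ben-Amram's \emph{full elaboration}~\cite{BA10}. Split each flow-point of $\A$ into at most $n^n$ copies, one for each ordering of the variables with ties allowed, and merge the tied variables. Split each arc according to the complete ordering of all old and new values, keeping the orderings that satisfy its constraint. The result has the same states and transitions as $\A$, up to renaming, and is sorted in the following sense.

\begin{defi}
In a \emph{sorted} system, each flow-point has variables $x_1,\dots,x_r$ for some $r\le n$, and its states satisfy $x_1<\dots<x_r$. Each arc prescribes a complete ordering of the old and new values, ties allowed, that is consistent with this.
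\end{defi}

From now on, $\Srt$ is the sorted system obtained from $\A$, and we identify the states of the two.

\section{Reduction to Chained Systems}

We summarize each path by a monotone map. We then refine the control-flow graph until the maps of the cycles at each flow-point form a chain.

\subsection{Maps of bounds}

In a sorted system it is convenient to consider \emph{rational} states and runs as well. Because $\mathbb Q$ is dense and has no endpoints, a rational run can be extended along any further arc, forwards or backwards. States are integer unless we say otherwise.

At a flow-point $f$ with variables $x_1,\dots,x_r$, the \emph{upper bounds} are the symbols
\[
 ({<}x_1),\ ({\le}x_1),\ \dots,\ ({<}x_r),\ ({\le}x_r),\ ({<}\infty).
\]
\emph{Lower bounds} are defined symmetrically. Let $X_f$ be the set of bounds of both kinds. It has at most
\[ d=4n+2 \]
elements. In a rational state $s$, a bound $b$ denotes a subset $b[s]$ of $\mathbb Q$. The bounds of each kind are linearly ordered by inclusion of these sets, independently of $s$.

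For an arc $G:f\to g$ and $b\in X_g$, let $\hat Gb\in X_f$ be the least bound of the same kind such that $b[s']\subseteq(\hat Gb)[s]$ whenever $s\xrightarrow{G}s'$. For a path $w=G_1\cdots G_k$, its \emph{map} is $\hat w=\hat G_1\circ\dots\circ\hat G_k$. These maps preserve kinds and are monotone on each kind. Hence there are only $2^{O(n)}$ of them between two given flow-points.

\begin{lem}\label{lem:exact}
For every rational state $s$ at the source of $w$, the set $(\hat wb)[s]$ is the union of the sets $b[s']$ over all rational runs along $w$ from $s$ to a state $s'$.
\end{lem}

\begin{proof}
By induction it suffices to treat one arc $G$. Infinite bounds are trivial, so by symmetry let $b$ be an upper bound that refers to a new value $x'$. If $G$ equates $x'$ with an old value, then $b[s']=(\hat Gb)[s]$ for every $s'$. Otherwise, let $y$ be the least old value above $x'$, or $\infty$ if there is none. Then $\hat Gb=({<}y)$, and $x'$ can be chosen to approach $y$.
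\end{proof}

Let $e$ be the map of a cycle. A variable $x$ \emph{falls} under $e$ if $e({\le}x)\subseteq({<}x)$, and \emph{rises} if $e({\ge}x)\subseteq({>}x)$. By Lemma~\ref{lem:exact}, this means that $x$ strictly decreases, or strictly increases, in every rational run along the cycle. No variable does both. Let $D(e)$ be the set of variables that fall or rise.

Now let $\phi$ be the map of a path, $s$ an integer state at its source, and $x$ a variable at its target. Let $l$ be the least integer in $(\phi({\ge}x))[s]$, and $u-1$ the greatest integer in $(\phi({\le}x))[s]$; these are $-\infty$ and $\infty$ for infinite bounds. The two sets share a rational point, so $l\le u$. Define
\[
 I_x(\phi,s)=[l,u],\qquad N_x(\phi,s)=u-l+1 .
\]
Whether $N_x(\phi,s)$ is finite depends only on $\phi$ and $x$. When it is finite,
\begin{equation}\label{eq:Nx}
 N_x(\phi,s)=\sigma(y)-\sigma(z)+i,
\end{equation}
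where the variables $y\ge z$ and the number $i\in\{0,1,2\}$ depend only on $\phi$ and $x$. The definition of $\hat G$ gives
\begin{equation}\label{eq:shrink}
 s\xrightarrow{G}s'\quad\Longrightarrow\quad I_x(\phi,s')\subseteq I_x(\hat G\phi,s).
\end{equation}

\begin{defi}
A \emph{nest} from $f$ consists of a path $w$ of $\Srt$ starting at $f$, and non-empty cycles $\gamma_1,\dots,\gamma_h$ at the target of $w$, with $0\le h\le d$, whose maps $e_1,\dots,e_h$ form a chain. We put $e_0=\id$. The \emph{value} of the nest in a state $s$ at $f$ is
\[
 V\bigl((D(e_1),\dots,D(e_h)),\ (N_x(\hat we_h,s))_x\bigr).
\]
Let $\beta(s)$ be the largest value of a nest from $f$.
\end{defi}

The value depends only on the maps, so the maximum exists, and $\beta\ge1$. Our plan is to construct a ranking function that is $O(\beta)$, and then runs of length $\Omega(\beta)$.

\subsection{The construction}

A sorted system is \emph{chained} if, at each flow-point, the maps of all non-empty cycles can be listed as a chain of length at most $d$. We obtain such a system by recording a finite amount of information about the past and the future. The idea of forcing the loops of an automaton to be idempotent and linearly ordered goes back to Le Sa\"ec, Pin and Weil~\cite{LPW}. We need a two-sided version of small size, which monotonicity makes easy to build.

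A \emph{forward record} $p$ at $f$ consists of $d$ \emph{timers}. Timer $r$, for $1\le r\le d$, holds a bit and a partition $\Pi_r$ of $X_f$, each class of which is an interval of bounds of one kind. The $d$ partitions must be pairwise comparable under refinement. For an arc $G:f\to g$, the record $pG$ at $g$ is obtained as follows.
\begin{enumerate}
\item Replace each $\Pi_r$ by its pullback under $\hat G$, that is, by the non-empty preimages of its classes.
\item If $\Pi_r$ now has at most $r$ classes, timer $r$ \emph{fires}: its bit is flipped and $\Pi_r$ is reset to the partition into singletons.
\end{enumerate}
Both steps preserve the conditions on records.

A \emph{backward record} $q$ at $g$ is a family of subsets of $X_g$ that is linearly ordered by inclusion. For $G:f\to g$, define the record $Gq=\{\hat G(Z):Z\in q\cup\{X_g\}\}$ at $f$.

\begin{defi}
The sorted system $\B$ has flow-points $(f,p,q)$, where $p$ and $q$ are a forward and a backward record at $f$. For every arc $G:f\to g$ of $\Srt$, every $p$ at $f$ and every $q$ at $g$, it has an arc $(f,p,Gq)\to(g,pG,q)$ with the constraint of $G$.
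\end{defi}

A set of size $d$ has $2^{O(d\log d)}$ linearly ordered families of subsets, and a partition into intervals is given by its set of cut points. So there are $2^{O(n\log n)}$ records at each point, and $\B$ has $m\cdot2^{O(n\log n)}$ flow-points.

\begin{lem}\label{lem:chained}
$\B$ is chained.
\end{lem}

\begin{proof}
Let $w$ be a non-empty cycle at $(f,p,q)$, let $e=\hat w$, and let $\rk e$ be the size of the image of $e$. Then $2\le\rk e\le d$. We claim that timer $r$ fires along $w$ if and only if $\rk e\le r$.

If it does not fire, its final partition is a pullback under $e$ with more than $r$ classes, so $\rk e>r$. If it fires, it does so at least twice, because its bit is restored. Let $w'$ be the part of $w$ after one firing, up to and including the next. The pullback of the singleton partition under $\widehat{w'}$ has at most $r$ classes, so $\rk e\le\rk\widehat{w'}\le r$. This proves the claim.

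The same timers fire along $w$ and along $ww$, so $\rk e^2=\rk e$. Thus $e$ permutes its image. Since $e$ is monotone on each kind, it fixes its image pointwise, and so is idempotent.

Let $r=\rk e-1$. Timer $r$ does not fire, so $\Pi_r$ is its own pullback under $e$ and has at least $\rk e$ classes. It is therefore the kernel of $e$, that is, the partition into fibres. Also, the image of $e$ belongs to $q$, by the rule for backward records. Hence the kernels of any two cycle maps $e,e'$ at this flow-point are comparable, and so are their images.

Suppose $\rk e\ge\rk e'$. The image of $e'$ is contained in that of $e$, so $ee'=e'$. The kernel of $e$ refines that of $e'$, and $e(eb)=eb$ for all $b$, so $e'e=e'$. If the ranks are equal, symmetry gives $e=e'$. Listing the maps by decreasing rank yields a chain of length at most $d$.
\end{proof}

\section{The Ranking Function}

The construction has three stages.
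\begin{itemize}
\item Define a bounded measure of progress on families of intervals.
\item Scale it so that it bounds the number of future visits to one flow-point of $\B$.
\item Sum over the flow-points and eliminate the records.
\end{itemize}

\subsection{A measure of progress}

Fix non-empty sets $D_1,\dots,D_h$ of variables, and a sign $\epsilon_{j,x}=\pm1$ for each $j$ and each $x\in D_j$. A \emph{configuration} $z$ of order $h$ is a family of intervals $[a_{j,x},b_{j,x}]\subseteq[0,1]$, one for each $j\le h$ and $x\in D_j$. The distance between two configurations is the largest difference between corresponding endpoints.

Write $z'\preceq z$ if, in passing from $z$ to $z'$, the endpoints of sign $+1$ do not increase and those of sign $-1$ do not decrease. Call $z'$ a \emph{$k$-jump} of $z$ if this holds on the levels above $k$, and each interval $[a,b]$ of level $k$ becomes $[a,a]$ or $[b,b]$, according as its sign is $+1$ or $-1$. The levels below $k$ are unrestricted.

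For $h\ge1$ let
\[
 \pi(z)=\sum_{x\in D_h}\bigl(2+\epsilon_{h,x}(a_{h,x}+b_{h,x})\bigr),\qquad
 t(z)=\max_{x\in D_h}\,(b_{h,x}-a_{h,x}).
\]
Write $\langle y\rangle=\min(1,\max(0,y))$. If $t(z)>0$, the \emph{zoom} $z^\flat$ is the configuration of order $h-1$ obtained by deleting level $h$ and, for each $x\in D_h$, applying
\[
 y\mapsto\bigl\langle (y-a_{h,x})/t(z)\bigr\rangle
\]
to the endpoints of the remaining intervals of $x$. The intervals of other variables are unchanged. With $\delta=1/(30n)$, define
\[
 P_0=0,\qquad P_h(z)=\pi(z)+\delta\,t(z)\,P_{h-1}(z^\flat),
\]
where the second summand is $0$ if $t(z)=0$.

\begin{lem}\label{lem:P}
\leavevmode
\begin{enumerate}
\item $0\le P_h\le5n$, and $P_h$ is $5n$-Lipschitz.
\item If $z'\preceq z$ then $P_h(z')\le P_h(z)$.
\item Let $N_x\ge1$ be finite, and suppose that for each $x$ the intervals of $x$ in $z$ contain a common interval of length $1/N_x$. If $z'$ is a $k$-jump of $z$ and $\mu$ is a fractional transversal of $(D_1,\dots,D_h)$, then
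\[ P_h(z)-P_h(z')\ge\delta^h\prod_xN_x^{-\mu_x}. \]
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use induction on $h$. The function $\pi$ is $2n$-Lipschitz with values in $[0,4n]$, and the second summand lies in $[0,1]$. It remains to show that the second summand is $1$-Lipschitz.

Let $z,z'$ be at distance $\eta$, with $t=t(z)\le t'=t(z')$. Then $t'-t\le2\eta$, which settles the case $t=0$. For $t>0$ and reals $v,v'$ with $|v-v'|\le2\eta$,
\[
 |\langle v/t\rangle-\langle v'/t'\rangle|
 \le|\langle v/t\rangle-\langle v/t'\rangle|+\frac{2\eta}{t'}
 \le\Bigl(1-\frac t{t'}\Bigr)+\frac{2\eta}{t'}\le\frac{4\eta}{t'} .
\]
Since also $\eta\le4\eta/t'$, the zooms are at distance at most $4\eta/t'$. The second summands therefore differ by at most $\delta\,(2\eta\cdot5n+t\cdot5n\cdot4\eta/t')\le\eta$.

(2) First move the endpoints of level $h$, and let $\eta$ be the largest displacement. Then $\pi$ decreases by at least $\eta$, while the second summand changes by at most $\eta$. Next move the lower levels. The zoom is now a fixed non-decreasing map on each endpoint, so induction applies.

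(3) Let $t_h,t_{h-1},\dots,t_1$ be the values of $t$ on $z$ and its successive zooms. If $x\in D_h$, the common interval of $x$ lies in $[a_{h,x},a_{h,x}+t_h]$. The zoom magnifies it by exactly $1/t_h$, and its image is common to the remaining intervals of $x$. Repeating this argument shows that every $t_j$ is positive. Since the last image lies in $[0,1]$, it also gives $\prod_{j:x\in D_j}t_j\ge1/N_x$. As $t_j\le1$,
\[
 \prod_jt_j\ \ge\ \prod_j\prod_{x\in D_j}t_j^{\mu_x}\ \ge\ \prod_xN_x^{-\mu_x}.
\]
So it suffices to prove $P_h(z)-P_h(z')\ge\delta^{h-k}t_k\cdots t_h$. By (2), we may assume that $z'$ equals $z$ above level $k$. If $h=k$, then $t(z')=0$ and $P_h(z')=\pi(z')\le\pi(z)-t_k$. If $h>k$, then $z'^\flat$ is a $k$-jump of $z^\flat$, and
$P_h(z)-P_h(z')=\delta t_h\bigl(P_{h-1}(z^\flat)-P_{h-1}(z'^\flat)\bigr)$.
The inequality follows by induction.
\end{proof}

\subsection{Counting the visits to one flow-point}

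Fix a flow-point $v$ of $\B$. Let $e_1,\dots,e_h$ be its chain, and put $e_0=\id$, $D_j=D(e_j)$ and $\D_j=(D_1,\dots,D_j)$. Set $\epsilon_{j,x}=+1$ if $x$ falls under $e_j$, and $\epsilon_{j,x}=-1$ if it rises.

A \emph{profile} $J$ is a family of intervals $J_{j,x}=[l_{j,x},u_{j,x}]$, possibly unbounded, for $0\le j\le h$ and the variables $x$ of $v$. Profiles are ordered by inclusion. For $1\le k\le h$, define the profile $J^{[k]}$ by $J^{[k]}_{j,x}=J_{\max(j,k),x}$. For $x\in D_j$, the \emph{window} of $x$ at level $j$ is
\[
 \bigl[\,u_{j,x},\ \max_{i\le j}u_{i,x}\,\bigr]\ \text{ if }\epsilon_{j,x}=+1,\qquad
 \bigl[\,\min_{i\le j}l_{i,x},\ l_{j,x}\,\bigr]\ \text{ if }\epsilon_{j,x}=-1 .
\]
The profile is \emph{anchored} if each $J_{0,x}$ has length $1$ and lies in all the windows of $x$. The intended reading is that $J_{j,x}$ is the range of $x$ after a cycle of level $j$, and that taking a cycle of level $k$ replaces $J$ by $J^{[k]}$.

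Let $0\le j\le h$ and $\mu\in\Ver(\D_j)$, and let $Y$ be the support of $\mu$. For $x\in Y$, the \emph{frame} $[l_x,u_x]$ is the convex hull of $J_{0,x},\dots,J_{j,x}$. Put $N_x=u_x-l_x+1$. If one of these frames is unbounded, let $Q_{j,\mu}(J)=\infty$. Otherwise, the maps $y\mapsto(y-l_x)/N_x$ turn the windows of levels at most $j$ into a configuration $z$ for the non-empty sets $D_1\cap Y,\dots,D_j\cap Y$. Define
\[
 Q_{j,\mu}(J)=\delta^{-d}\bigl(\Lambda+P_j(z)\bigr)\prod_{x\in Y}N_x^{\mu_x},\qquad\text{where }\Lambda=5n\cdot n!\,.
\]

\begin{lem}\label{lem:Q}
$Q_{j,\mu}$ is monotone. If $J$ is anchored and $1\le k\le j$, then $Q_{j,\mu}(J^{[k]})+1\le Q_{j,\mu}(J)$.
\end{lem}

\begin{proof}
Let $J'\subseteq J$ in the first case and $J'=J^{[k]}$ in the second. We may assume that $Q_{j,\mu}(J)$ is finite. In both cases the frames of $J'$ lie in those of $J$. We pass from $J$ to $J'$ in two steps.

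First replace the windows, keeping the old frames. In the first case the new configuration is $\preceq z$. In the second it is a $k$-jump of $z$. By Lemma~\ref{lem:P}, the value does not increase, and in the second case it drops by at least $1$.

Then replace the frames. Let $\eta$ be the largest of the numbers $1-N'_x/N_x$ for $x\in Y$. An endpoint $l'_x+\theta N'_x$, where $0\le\theta\le1$, changes its normalized position by
\[
 \bigl|(l'_x-l_x)-\theta(N_x-N'_x)\bigr|/N_x\le\eta,
\]
because $0\le l'_x-l_x\le N_x-N'_x$. Thus $\Lambda+P_j$ grows by a factor of at most $1+5n\eta/\Lambda=1+\eta/n!$. The product $\prod N_x^{\mu_x}$ is multiplied by at most $(1-\eta)^{1/n!}\le1-\eta/n!$. So this step does not increase the value.
\end{proof}

The frame at level $h$ can be much wider than the range left after a cycle of level $h$, so $Q_{h,\mu}$ alone may be too large. The next definition corrects this. Put $\kappa=\delta^{-d}(\Lambda+5n)$ and $V_i(J)=V\bigl(\D_i,(u_{i,x}-l_{i,x}+1)_x\bigr)$, and let
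\[
 R_v(J)=\min_{0\le j\le h}\ \min_{\mu\in\Ver(\D_j)}\Bigl(Q_{j,\mu}(J)+\sum_{i=j+1}^h\bigl(\kappa V_i(J)+1\bigr)\Bigr).
\]

\begin{lem}\label{lem:R}
$R_v$ is monotone, and $1\le R_v(J)\le\kappa+\sum_{i=1}^h(\kappa V_i(J)+1)$. If $J$ is anchored and $1\le k\le h$, then $R_v(J^{[k]})+1\le R_v(J)$.
\end{lem}

\begin{proof}
Each term is monotone and at least $1$, and the term with $j=0$ gives the upper bound. For the last claim, assume that $R_v(J)$ is finite and is attained at $(j,\mu)$.

If $k\le j$, passing to $J^{[k]}$ leaves the sum unchanged, and Lemma~\ref{lem:Q} applies. If $k>j$, note that $J^{[k]}_{i,x}=J_{k,x}$ for all $i\le k$. Hence $\min_\nu Q_{k,\nu}(J^{[k]})\le\kappa V_k(J)$, and
\[
 R_v(J^{[k]})+1\le\sum_{i=k}^h\bigl(\kappa V_i(J)+1\bigr)\le R_v(J).\qedhere
\]
\end{proof}

Let $s$ be a state of $\B$, and let $\phi$ be the map of a path from its flow-point to $v$. The path may be empty. Define the profile $J(\phi,s)$ by $J(\phi,s)_{j,x}=I_x(\phi e_j,s)$, and put
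\[
 \rho^v(s)=\max_\phi R_v\bigl(J(\phi,s)\bigr),
\]
with $\rho^v(s)=0$ if there is no such path.

\begin{lem}\label{lem:visit}
For every transition $s\xrightarrow{G}s'$ of $\B$ we have $\rho^v(s')\le\rho^v(s)$. If $s$ is at $v$, then $\rho^v(s')+1\le\rho^v(s)$.
\end{lem}

\begin{proof}
Both claims are clear if $v$ cannot be reached from the flow-point of $s'$. Otherwise, let $\phi$ attain the maximum for $s'$. By~\eqref{eq:shrink}, $J(\phi,s')\subseteq J(\hat G\phi,s)$, which proves the first claim.

If $s=(v,\sigma)$, then $\hat G\phi$ is the map of a non-empty cycle at $v$, so it is some $e_k$. Let $J=J(\id,s)$. The chain property gives $J(e_k,s)=J^{[k]}$. We have $J_{0,x}=[\sigma(x),\sigma(x)+1]$. If $x$ falls under $e_j$ then $u_{j,x}\le\sigma(x)$, and if it rises then $l_{j,x}\ge\sigma(x)+1$. So $J$ is anchored, and
\[
 \rho^v(s')+1\le R_v(J^{[k]})+1\le R_v(J)\le\rho^v(s).\qedhere
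\]
\end{proof}

\subsection{The global function and its size}

We eliminate the records by a minimum of maxima, the same outer form as in~\cite{Lee}. For a state $(f,\sigma)$ of $\Srt$, let
\[
 \rho(f,\sigma)=\min_p\ \max_q\ \sum_v\rho^v\bigl((f,p,q),\sigma\bigr),
\]
where $p$ and $q$ range over the records at $f$, and $v$ over the flow-points of $\B$.

\begin{thm}\label{thm:rho}
The function $\rho$ is a ranking function for $\A$, and $\rho\le C_1\beta$ for a computable constant $C_1$. It has an expression of size $m\cdot2^{O(n\log n)}$ at each flow-point, which can be constructed in time polynomial in $n^n$ and the size of $\A$.
\end{thm}

\begin{proof}
Consider a transition $(f,\sigma)\xrightarrow{G}(g,\sigma')$ of $\Srt$. Choose $p$ attaining the minimum for $(f,\sigma)$. Choose $q$ attaining the maximum for $(g,\sigma')$ with forward record $pG$. Then $\B$ has a transition from $((f,p,Gq),\sigma)$ to $((g,pG,q),\sigma')$. The sum at its source is at most $\rho(f,\sigma)$, and the sum at its target is at least $\rho(g,\sigma')$. By Lemma~\ref{lem:visit} the sum drops by at least $1$, so $\rho$ does too.

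A path to $v$ with map $\phi$, together with cycles for $e_1,\dots,e_i$, projects to a nest of $\Srt$ with value $V_i(J(\phi,s))$. Lemma~\ref{lem:R} therefore gives $\rho^v\le(d+1)(\kappa+1)\beta$. Summing over $v$ gives $C_1$.

A zoom multiplies the size of the terms for the endpoints by $O(n)$, and there are at most $d$ zooms. So $P_j$ has size $n^{O(n)}$. There are $2^{O(n)}$ pairs $(j,\mu)$ and maps $\phi$, and $2^{O(n\log n)}$ records and orderings of the variables. The sum has $m\cdot2^{O(n\log n)}$ terms, and all constants have polynomially many bits. This gives the size. The maps of paths, and hence the chains, are found by graph search on triples consisting of a source, a target and a map.
\end{proof}

\section{Optimality}

\subsection{Long runs}

Let $w$ be a path and $\gamma_1,\dots,\gamma_h$ non-empty cycles at its target, where $h\ge1$. Let $\ell$ bound the lengths of $w\gamma_h$ and of all the $\gamma_j$. Given positive integers $k_1,\dots,k_h$, let $\zeta_0$ be the empty path and
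\[
 \zeta_j=\zeta_{j-1}(\gamma_j\zeta_{j-1})^{k_j-1}.
\]
Let $M$ be the multipath of $w\gamma_h\zeta_h$. The copies of $\zeta_0$ mark $\prod_jk_j$ distinct layers of $M$, which we call \emph{pivots}. They are indexed, in lexicographic order, by the tuples $(i_h,\dots,i_1)$ with $1\le i_j\le k_j$.

Two pivots \emph{split at level $j$} if $j$ is the highest coordinate in which their indices differ. The path between them is then a concatenation of cycles $\gamma_i$ with $i\le j$, and it includes $\gamma_j$.

\begin{lem}\label{lem:count}
Let $D_1,\dots,D_h$ be sets with the following property: if the copies of $x$ at two pivots that split at level $j$ are joined by a path of $M$ containing a strict arc, then $x\in D_j$. Then a simple path in $M$ has at most
\[
 (n\ell+1)\Bigl(1+\sum_{x\in Z}\ \prod_{j:x\in D_j}k_j\Bigr)
\]
strict arcs, where $Z$ is the set of variables that it visits at pivots.
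\end{lem}

\begin{proof}
Cut the path at all its nodes in pivot layers. The interior of each piece lies within $\ell$ consecutive layers, so the piece has at most $n\ell+1$ arcs. Every piece but the last ends at a pivot. Mark that end node if the piece contains a strict arc.

Any two marked nodes are joined by a subpath with a strict arc. So the indices of two marked copies of $x$ differ in some coordinate $j$ with $x\in D_j$. Hence $x$ has at most $\prod_{j:x\in D_j}k_j$ marked copies.
\end{proof}

A state is \emph{$c$-spread} if any two of its values are equal or differ by at least $c$.

\begin{thm}\label{thm:spread}
There is a computable $c=m\cdot2^{O(n\log n)}$ such that $\beta(s)\le(2c)^dH(s)$ for every $c$-spread state $s$. For these states, therefore,
\[ H(s)\le\rho(s)\le C_1(2c)^dH(s). \]
\end{thm}

\begin{proof}
There are $m\cdot2^{O(n\log n)}$ pairs consisting of a flow-point of $\Srt$ and a map. So the path and the cycles of any nest can be shortened, keeping their maps, until a common bound $\ell=m\cdot2^{O(n\log n)}$ applies. Let $c=(n\ell+1)(2n+1)$.

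Let $s=(f,\sigma)$ be $c$-spread, and take a nest from $f$. We may assume $h\ge1$. Put $D_j=D(e_j)$ and $N_x=N_x(\hat we_h,s)$. Let $(k_j^*)$ be any feasible vector in the supremum~\eqref{eq:V}, and set $k_j=\max(1,\lfloor k_j^*/c\rfloor)$. Then
\[
 k_j\ge k_j^*/(2c),\qquad \prod_{j:x\in D_j}k_j\le\max(1,N_x/c).
\]
It suffices to show that $s$ has a run along $w\gamma_h\zeta_h$, since this run has at least $\prod_jk_j$ states.

We check the conditions of Lemma~\ref{lem:diff}. There is a rational run from $s$ along this path, so no cycle of $M$ has a strict arc. It is thus enough to consider a simple path between distinct nodes $y$ and $z$ of the first layer. The rational run shows that $\Delta=\sigma(y)-\sigma(z)$ is positive, so $\Delta\ge c$.

The path between two pivots that split at level $j$ has map $e_j$, and every rational run along it extends to all of $M$. If $M$ forces a strict inequality between the copies of $x$ at these pivots, then $x$ falls or rises under $e_j$, by Lemma~\ref{lem:exact}. So Lemma~\ref{lem:count} applies.

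If our path visits $x$ at a pivot, then in every rational run from $s$ this copy of $x$ lies in $[\sigma(z),\sigma(y)]$. The path from the first layer to any pivot has map $\hat we_h$. Lemma~\ref{lem:exact} gives $N_x\le\Delta+2\le2\Delta$. The number of strict arcs is therefore at most
\[
 (n\ell+1)(1+2n\Delta/c)\le(n\ell+1)(2n+1)\Delta/c=\Delta.\qedhere
\]
\end{proof}

\subsection{States with small gaps}

A \emph{gap} of a state is a difference between consecutive distinct values. A small gap can block a path altogether, and $\rho$ does not detect this. The remedy is to store small gaps in the flow-point.

\begin{thm}\label{thm:all}
For every MCS one can construct a ranking expression $\rho^*$ and a constant $C$ such that
\[ H(s)\le\rho^*(s)\le C\,H(s)\qquad\text{for every state }s. \]
\end{thm}

\begin{proof}
Fix an integer $K\ge0$. A \emph{tagging} gives each variable $x$ an offset $o_x$ and a length $k_x$, which are integers with $0\le o_x\le k_x\le K$. Let $\A_K$ have as its flow-points the tagged flow-points of $\A$. It has a transition from values $\sigma$ at a tagged copy of $f$ to values $\sigma'$ at a tagged copy of $g$ when both of the following hold.
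\begin{enumerate}
\item[(a)] For each $x$, we have $k'_x=k_y$ whenever $\sigma'(x)=\sigma(y)$, and $k'_x=0$ if there is no such $y$.
\item[(b)] The pairs $(\sigma(x),o_x)$ and $(\sigma'(x),o'_x)$, compared lexicographically, satisfy some arc $f\to g$ of $\A$.
\end{enumerate}
These conditions depend only on the tags and on the ordering of the values, so $\A_K$ is an MCS. Let $\rho_K$, $\beta_K$, $H_K$ and $c_K$ be the corresponding objects of Theorems~\ref{thm:rho} and~\ref{thm:spread}.

A tagging \emph{fits} a state $s=(f,\sigma)$ of $\A$ if the \emph{blocks} $[\sigma(x)-o_x,\ \sigma(x)-o_x+k_x]$ are pairwise equal or disjoint. It then gives a state $\hat s$ of $\A_K$ with values $\sigma(x)-o_x$. Given a transition from $s$ to $s'$, assign to each new value the old block containing it, or a singleton block if there is none. This tagging fits $s'$, and $\A_K$ has a transition from $\hat s$ to $\hat s'$. Hence
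\[
 \rho^*_K(s)=\min\{\rho_K(\hat s):\text{the tagging fits }s\}
\]
is a ranking function for $\A$, and it is given by an expression.

Suppose that every gap of $s$ is either at most $K/n$ or at least $K+c_K$. Take as blocks the convex hulls of the maximal groups of values linked by the small gaps. They have length at most $K$, and so define a tagging that fits $s$. Let $\tilde s$ be the state of $\A_K$ with this tagging whose values are obtained by contracting each block of the integer line to a point.

The gaps of $\tilde s$ are the large gaps of $s$, so $\tilde s$ is $c_K$-spread. The gaps of $\hat s$ exceed them by at most $K$, and so are at most twice as large. By~\eqref{eq:Nx} and~\eqref{eq:V}, $\beta_K(\hat s)\le2^n\beta_K(\tilde s)$. Thus $\rho^*_K(s)$ is at most a computable constant times $H_K(\tilde s)$.

In a run from $\tilde s$, condition (a) ensures that non-zero offsets occur only at contracted points and do not exceed the lengths of their blocks. Replace each value $a$ with offset $o$ by $a+o$ plus the total length of the blocks contracted to points below $a$. This embeds the lexicographic order of the pairs in the integers. By (b), it yields a run of $\A$ from $s$. So $H_K(\tilde s)\le H(s)$.

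Finally, let $K_0=0$ and $K_{i+1}=n(K_i+c_{K_i})$. A state has at most $n-1$ gaps, so for some $i<n$ none of them lies in $(K_i/n,\,K_{i+1}/n]$. The argument above then applies with $K=K_i$. Take $\rho^*=\min_{i<n}\rho^*_{K_i}$.
\end{proof}

Since $\A_K$ has at most $m(K+1)^{2n}$ flow-points, the size of $\rho^*$ is at most doubly exponential.

\section{The Exponent}

For a nest, let $Y$ be the set of variables $x$ for which $N_x(\hat we_h,\cdot)$ is finite. The \emph{exponent of the nest} is $\tau^*(D(e_1)\cap Y,\dots,D(e_h)\cap Y)$. The \emph{exponent} $\alpha$ of $\A$ is the largest exponent of a nest from a copy of an initial flow-point.

\begin{thm}\label{thm:alpha}
If $\alpha$ is finite, then $T(N)=\Theta(N^\alpha)$, and $\rho=O(N^\alpha)$ on initial states with values in $[0,N]$. Otherwise $T(N)=\infty$ for all large $N$.
\end{thm}

\begin{proof}
On these states every finite $N_x$ is at most $N+2$, so $H\le\rho\le C_1(N+2)^\alpha$.

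Conversely, take a nest of exponent $\alpha$. Let $s$ be a state at its source with values in $[0,N]$ and all gaps equal to $\lfloor N/n\rfloor$. Let $x\in D(e_j)\cap Y$. In a rational run from $s$ along $w\gamma_h\gamma_j$, the values of $x$ before and after the last cycle differ. Both positions are reached by paths with map $\hat we_h$. So the variables $y$ and $z$ in~\eqref{eq:Nx} are distinct, and $N_x\ge\lfloor N/n\rfloor$. Thus $\beta(s)\ge\lfloor N/n\rfloor^\alpha$, and Theorem~\ref{thm:spread} applies when $N$ is large.
\end{proof}

For SCT, the existence and computability of the exponent are due to~\cite{CDZ}. We can now read it directly from the closure.

\begin{thm}\label{thm:formula}
The exponent of an SCT instance $\G$ is
\[
 \alpha=\max\ \tau^*\bigl(D(E_1),\dots,D(E_h)\bigr),
\]
where the maximum is over all chains $E_1,\dots,E_h$ in $\G^+$ at a common flow-point. Chains with $h\le n$ suffice.
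\end{thm}

\begin{proof}
Take a non-empty chain, cycles $\gamma_j$ whose compositions are the $E_j$, and a packing $\lambda$. Lemma~\ref{lem:count} applies with $w$ empty, $D_j=D(E_j)$ and $k_j=\lfloor(\varepsilon N)^{\lambda_j}\rfloor$. Every thread has at most $(n\ell+1)(1+n\varepsilon N)$ strict arcs. This is at most $N$ for a small constant $\varepsilon$ and large $N$. Give each node the largest number of strict arcs on a thread that starts there. The result is a run in $[0,N]$ of length $\Omega(N^{\sum_j\lambda_j})$. So $\alpha$ is at least the stated maximum.

Conversely, take a nest with $h\ge1$ for the encoding of $\G$. Because of $\bot$ and $\top$, the set $Y$ contains all variables. Choose $\omega\ge1$ such that $E^\omega$ is idempotent for every $E\in\G^+$ whose source and target agree. Let $\gamma'_0$ be empty, and put
\[
 \gamma'_j=(\gamma'_{j-1}\gamma_j\gamma'_{j-1})^\omega .
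\]
The map of $\gamma'_j$ is still $e_j$. Let $E_j$ be the composition of the graphs of $\G$ underlying $\gamma'_j$. Each $E_j$ is idempotent and absorbs $E_{j-1}$ on both sides, so these graphs form a chain.

If $x\in D(E_j)$, then $x$ decreases in every rational run along $\gamma'_j$. So the variable of $\Srt$ into which $x$ was merged belongs to $D(e_j)$. Adding the weights of merged variables therefore turns a fractional transversal of the sets $D(E_j)$ into one of the sets $D(e_j)$, with the same total weight. This proves the opposite inequality.

Finally, a basic optimal packing has at most $n$ non-zero coordinates, and a subsequence of a chain is a chain. If $\tau^*=\infty$, a single graph suffices.
\end{proof}

The formula has two immediate consequences. First, a finite exponent is a fraction in $[0,n]$ with denominator at most $n!$, however large the control-flow graph is.

Second, it explains the integer exponents of~\cite{Zul}. Suppose that the graphs are fan-out free, meaning that each variable has at most one outgoing arc. Let $x\in D(E_i)\cap D(E_k)$ and $i<j<k$. From $E_k;E_j=E_k$ we see that $E_j$ has an arc from $x$ to $x$, and from $E_i;E_j=E_j$ that it is strict. So the levels containing $x$ are consecutive, and the linear program is totally unimodular. The fan-in free case is symmetric.

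\begin{thm}\label{thm:pspace}
The exponent of an MCS can be computed in polynomial space. Deciding whether it is at most a given rational is PSPACE-complete, both for MCS and for SCT instances.
\end{thm}

\begin{proof}
A flow-point of $\Srt$, an arc of $\Srt$ and a map each take polynomial space. Whether a given map belongs to a path between given flow-points can be checked by guessing the path arc by arc. By Savitch's theorem, this is in PSPACE. Enumerate all endpoints and all tuples $(\phi,e_1,\dots,e_h)$ with $h\le d$. Keep those that come from a nest with an initial source, and solve their linear programs.

By Theorems~\ref{thm:ljb} and~\ref{thm:formula}, an SCT instance terminates if and only if $\alpha\le n$. This gives hardness.
\end{proof}

The algorithm also covers the automata of~\cite{CDZ}. A \emph{max-plus automaton} is a finite automaton with weights in $\mathbb N$ on its transitions. The value of a word is the largest weight of an accepting run, or $-\infty$ if there is none. Let $L(N)$ be the supremum of the lengths of the words of value at most $N$.

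\begin{cor}
The exponent of growth of $L(N)$ can be computed in polynomial space.
\end{cor}

\begin{proof}
Form an SCT instance whose variables are the states of the automaton. Its flow-points are the pairs $(U,W)$, where $U$ is the set of states reached by some word and $W$ is the set of states from which some word is accepted. A letter $a$ gives an arc $(U,a^{-1}W)\to(Ua,W)$, where $Ua$ and $a^{-1}W$ are the sets of successors and predecessors. Its graph consists of the $a$-transitions from $U$ to $W$, and those of positive weight are strict.

Each word defines a path whose threads are the segments of its accepting runs. Each path extends to the path of a word by boundedly many arcs. A path has a run in $[0,N]$ exactly when no thread has more than $N$ strict arcs. Hence $L(N)\le T(N)\le L(O(N))+1$. The flow-points and arcs can be recognized in polynomial space, which is all that the algorithm above needs.
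\end{proof}

\section{Lower Bounds for Tuples}

We now show that the ranking functions of earlier constructions cannot give these bounds by counting. In this section, a \emph{lexicographic ranking function} assigns a tuple of affine forms in the variables to each flow-point and each ordering of the variables. The tuple must decrease lexicographically in every transition over $\mathbb N$. Its \emph{dimension} is the largest number of non-constant forms in a tuple.

This extends the simple ``vectors selected by order'' of~\cite{BL}, and includes the functions of~\cite{Lee,BA10}. Multiplying the ranges of the components of a function of dimension $k$ gives the bound $O(N^k)$.

\begin{thm}\label{thm:lex}
For every list $\D=(D_1,\dots,D_h)$ of non-empty finite sets, with $h\ge1$, there is an SCT instance with one flow-point whose exponent is $\tau^*(\D)$, and whose lexicographic ranking functions all have dimension at least $\tau(\D)$.
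\end{thm}

\subsubsection*{Construction}

For each $x\in\bigcup_jD_j$, let $S_x=\{j:x\in D_j\}=\{j_1<\dots<j_r\}$. The \emph{group} of $x$ consists of two variables $a_{x,j}$ and $b_{x,j}$ of level $j$ for each $j\in S_x$. Order it formally by
\[
 a_{x,j_r}\prec\dots\prec a_{x,j_1}\prec b_{x,j_1}\prec\dots\prec b_{x,j_r},
\]
and write $a_x$ for $a_{x,j_1}$. The instance has graphs $G_1,\dots,G_h$. For $y$ and $z$ in the group of $x$, the graph $G_k$ contains
\begin{itemize}
\item $y\ge z'$, if $y\succeq z$ and at least one of them has level above $k$;
\item $y>z'$, if $k\in S_x$ and both have level at most $k$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:lex}]
Consider a non-empty path in which the largest index is $k$, and let $x\in D_k$. There is a thread that starts and ends at $a_x$, and in the intermediate layers is at $a_{x,k}$ before the first $G_k$ and at $b_{x,k}$ after it. It contains a strict arc. So for every $E\in\G^+$, the set $D(E)$ includes $\{a_x:x\in D_k\}$ for some $k$. Theorem~\ref{thm:formula} gives $\alpha\le\tau^*(\D)$.

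Next, fix positive integers $k_j$, and put $w_{x,j}=2\prod_{i\in S_x,\,i<j}(k_i+2)$. To each tuple of digits $(\xi_h,\dots,\xi_1)$ with $1\le\xi_j\le k_j$, associate the state
\[
 a_{x,j}=\sum_{i\in S_x,\ i\ge j}\xi_iw_{x,i},\qquad b_{x,j}=a_{x,j}+w_{x,j}-1 .
\]
In each of these states, the values of a group increase strictly along $\prec$. List the tuples in decreasing lexicographic order. If $k$ is the highest level at which two consecutive tuples differ, the variables of higher level keep their values, and $b'_{x,k}<a_{x,k}$ for $x\in D_k$. So the step satisfies $G_k$.

We obtain a run of length $\prod_jk_j$, in which the group of $x$ stays below $2\prod_{j\in S_x}(k_j+2)$. Taking $k_j=\lfloor(\varepsilon N)^{\lambda_j}\rfloor$ for an optimal packing $\lambda$ and a small $\varepsilon$ shows that $\alpha\ge\tau^*(\D)$.

For the dimension, take all $k_j=2$. Multiply the values in the group of $x$ by an arbitrary positive integer $M_x$, and shift the groups into disjoint intervals in a fixed order. This is still a run. All its states have the same ordering, whatever the $M_x$ are, so a single tuple $\langle L_1,L_2,\dots\rangle$ is selected. Along the run,
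\[
 L_i=\text{constant}+\sum_xM_x\sum_{j\in S_x}\theta_{i,j,x}\,\xi_j ,
\]
where the coefficients $\theta_{i,j,x}$ do not depend on the multipliers or the shifts. Two states that differ only in $\xi_j$ have different ranks. So there is a least index $i(j)$ such that $\theta_{i(j),j,x}\ne0$ for some $x\in D_j$.

Fix a value $i$ of this function. Let $j$ be the lowest level with $i(j)=i$, and choose $x\in D_j$ with $\theta_{i,j,x}\ne0$. We claim that $x\in D_{j'}$ whenever $i(j')=i$. Suppose not, so that $j'>j$. Make $M_x$ very large and the other multipliers $1$. Decrease $\xi_{j'}$, and change $\xi_j$ in the direction that increases $\theta_{i,j,x}\xi_j$. This leads to a later state of the run. The forms before $L_i$ are unchanged and $L_i$ is larger, which is a contradiction.

The chosen elements $x$ thus form a transversal, and there is at most one of them for each non-constant form.
\end{proof}

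\begin{cor}\label{cor:gap}
For every $k\ge1$ and $\varepsilon>0$ there is an SCT instance with running time $O(N^{1+\varepsilon})$ whose lexicographic ranking functions all have dimension at least $k$.
\end{cor}

\begin{proof}
Let $\D$ list all subsets of size $r-k+1$ of an $r$-element set. Then $\tau(\D)=k$ and $\tau^*(\D)=r/(r-k+1)$, which tends to $1$ as $r$ grows.
\end{proof}

\section{Conclusion}

Explicit ranking functions are a complete method for the asymptotic time analysis of size-change and monotonicity constraint systems. From every state, they give the length of the longest run up to a constant factor. The exponent is determined by the idempotent graphs that already decide termination, and computing it needs no more than the polynomial space required for that decision.

Some questions remain.
\begin{itemize}
\item Can optimality at \emph{all} states be achieved by an expression of singly exponential size? Our treatment of small gaps costs a second exponential.
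\item How small can the constant factor be made? We have not tried to optimize it, and the factors proved here are large.
\item When a function makes several recursive calls, $H$ bounds the depth of the call tree. Are there equally precise ranking functions for the size of the tree?
\end{itemize}

\end{document}
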